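\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainagain}{Theorem \ref{Main}}
\theoremstyle{definition}
\newtheorem{operation}[theorem]{Operation}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\newenvironment{claimproof}{\begin{proof}[Proof of Claim]}{\end{proof}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\De}{\Delta}
\newcommand{\Si}{\Sigma}
\newcommand{\Ga}{\Gamma}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\newcommand{\MainText}{Let $k$ and $J$ be positive integers, and let
$0\le w_0\le w_1\le\dots\le w_J\le 1$. For every odd $m\ge3$ there is a
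cyclically-$k$-edge-connected cubic graph $G$ with $O(m^2)$ vertices such that
\[
 \log_2 a_{\gamma(G)+j}(G)=w_jm+O(\log m)\qquad\text{for } 0\le j\le J.
\]
The implied constants depend only on $k$ and $J$.}

\title{Face rings and the failure of log-concavity for genus distributions of cubic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{genus distribution} of a graph records how many of its rotation systems have each genus. Gross, Robbins and Tucker conjectured that this sequence is always log-concave. Mohar disproved the conjecture for general graphs. We show that it is false for cubic graphs, and that it remains false however large the cyclic edge-connectivity is required to be. In fact, on a logarithmic scale, any fixed number of initial nonzero terms can be made to follow any prescribed nondecreasing sequence. The proof combines (1) a surgery along face rings, due to Ellingham and Zha, which turns a nonorientable embedding into an orientable one; (2) a converse, showing that under suitable hypotheses this surgery accounts for all embeddings of nearly minimum genus, up to a polynomial factor; and (3) a construction of triangulations with prescribed numbers of short one-sided cycles. It follows that log-concavity can fail at arbitrarily many consecutive terms. We also give a planar cubic counterexample with $38$ vertices.
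\end{abstract}

\section{Introduction}\label{Intro}

All graphs below are finite. Surfaces are compact and connected, and have no boundary unless one is mentioned. A connected graph is \emph{cyclically-$k$-edge-connected} if no set of fewer than $k$ edges separates two of its cycles.

A \emph{rotation system} of a connected graph $G$ assigns to each vertex a cyclic order of the incident edges. It determines a $2$-cell embedding of $G$ in an orientable surface. Let $a_g(G)$ be the number of rotation systems for which this surface has genus $g$. The least $g$ with $a_g(G)>0$ is the genus $\gamma(G)$. The sequence $(a_g(G))$ is the \emph{genus distribution} of $G$, introduced by Gross and Furst \cite{GF}. It is \emph{log-concave} if $a_g^2\ge a_{g-1}a_{g+1}$ for every $g\ge1$.

In 1989 Gross, Robbins and Tucker \cite{GRT} conjectured that every genus distribution is log-concave. This was confirmed for a number of families, beginning with ladders \cite{FGS} and bouquets of circles \cite{GRT}. In 2024 Mohar \cite{Mo} found graphs for which it fails badly, and at several terms.

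Cubic graphs are a basic special case, since a rotation system is then just a binary choice at each vertex, and they have been studied separately. Carr, Dhaliwal and Mohar \cite{CDM} found cubic graphs whose genus polynomials have non-real roots. Carr and Mohar \cite{CM} described the embeddings of genus at most $2$ of cyclically-$5$-edge-connected planar cubic graphs; a sequel on log-concavity is listed there as in preparation, and we have not seen it. See also \cite{Ul}. As far as we know, the following case of the conjecture has remained open.

\begin{conjecture}[Cubic case of the conjecture in \cite{GRT}]\label{Conj}
The genus distribution of every connected cubic graph is log-concave.
\end{conjecture}

We show that Conjecture \ref{Conj} is false. A planar counterexample with $38$ vertices appears in Theorem \ref{Planar}. That example depends on $4$-edge-cuts, so one might hope to save the conjecture by forbidding small cuts. Our main result shows that no lower bound on cyclic edge-connectivity is enough.

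\begin{theorem}\label{Main}
\MainText
\end{theorem}

The theorem lets us decide in advance where log-concavity fails. Given $S\subseteq\{1,\dots,J-1\}$, choose the $w_j$ so that the differences $\delta_j=w_j-w_{j-1}$ are positive, with $\delta_{j+1}=2\delta_j$ for $j\in S$ and $\delta_{j+1}=\delta_j/2$ for $j\notin S$. Then
\[
 \log_2\frac{a_{\gamma+j-1}\,a_{\gamma+j+1}}{a_{\gamma+j}^2}
 =(\delta_{j+1}-\delta_j)m+O(\log m).
\]
Taking $m$ large gives the following.

\begin{corollary}\label{Pattern}
For all $k$, $J$ and $S\subseteq\{1,\dots,J-1\}$ there are infinitely many cyclically-$k$-edge-connected cubic graphs such that, for $1\le j\le J-1$, the inequality $a_{\gamma+j}^2<a_{\gamma+j-1}a_{\gamma+j+1}$ holds exactly when $j\in S$.
\end{corollary}

The plan of making neighboring terms grow at different exponential rates is in the spirit of \cite{Mo}. Our source of embeddings is a surgery of Ellingham and Zha \cite{EZ}. They insert crosscaps along a noncontractible ring of faces of odd length in a projective-planar graph, and then cut along a curve through the crosscaps to obtain an orientable embedding. A related surgery was used by Fiedler, Huneke, Richter and Robertson \cite{FHRR} to determine the genus of projective-planar graphs, and Mohar and Schrijver \cite{MS} obtained an approximate formula for other nonorientable surfaces. Those papers look for one good embedding. We apply the surgery to many rings, and we must also prove that there are not many other embeddings of the same genus.

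Section \ref{Defs} fixes terminology. Section \ref{Surgery} describes the surgery, bounds the genus of the result by a matrix rank, and gives the planar example. Section \ref{Redn} reduces the counting of embeddings of nearly minimum genus to the counting of short rings. Section \ref{MainSec} constructs graphs in which the rings can be counted, and completes the proof of Theorem \ref{Main}.

\section{Definitions and notation}\label{Defs}

A \emph{triangulation} $\De$ of a surface $\Si$ is an embedded simple graph in which every face is an open disk bounded by a $3$-cycle. We write $\eps=2-\chi(\Si)$ for the Euler genus. The dual of $\De$ is a cubic graph $G$, and $\Psi$ denotes its embedding in $\Si$. The vertices of $\De$ are the faces of $\Psi$, so a cycle of $\De$ is a ring of faces of $\Psi$, each sharing an edge with the next.

We identify a set of edges with the subgraph that it forms. The set is \emph{even} if all degrees in that subgraph are even. Homology groups and matrices are always over $\F$. A closed walk is \emph{one-sided} if following it reverses the local orientation of $\Si$. This property depends only on the homology class, and defines a homomorphism $H_1(\Si)\to\F$. We write $r(x)$ for the number of one-sided cycles of $\De$ of length at most $x$.

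The edges used an odd number of times by a closed walk form an even set, and every even set decomposes into cycles. This gives the following.

\begin{observation}\label{Walks}
Every one-sided closed walk, and every even set homologous to such a walk, contains a one-sided cycle. If all cycles of length less than $L$ are contractible, then all closed walks of length less than $L$ are null-homologous.
\end{observation}

\begin{lemma}\label{Short}
Let $k\ge7$. Suppose that $\De$ has minimum degree at least $k$ and that all its cycles of length less than $k$ are contractible.
\begin{itemize}
\item[\rm(i)] Each cycle of length less than $k$ bounds a disk with no vertex in its interior. In particular, each $3$-cycle bounds a face, and each $4$-cycle bounds the union of two faces with a common edge.
\item[\rm(ii)] The dual graph $G$ is cyclically-$k$-edge-connected.
\end{itemize}
\end{lemma}

\begin{proof}
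A triangulated disk with $b$ boundary vertices and $i\ge1$ interior vertices has $3i+2b-3$ edges. At most $3i-3$ of them join two interior vertices, by planarity, so at least $ki-(3i-3)$ of them have an interior end. Hence $3i+2b-3\ge b+ki-3i+3$, which gives $b\ge(k-6)i+6\ge k$. This proves (i).

For (ii), suppose a smallest edge set $B$ separating two cycles of $G$ has $|B|<k$. Then $B$ is a minimal edge cut. Its dual is an even set, and so contains a cycle $Z$ of length less than $k$. By (i), the vertices of $G$ in a disk bounded by $Z$ induce a tree. The edges leaving this tree form a cut contained in $B$, hence equal to $B$. So one side of $B$ is a tree, a contradiction.
\end{proof}

\section{Orientable embeddings from crosscaps}\label{Surgery}

Inserting crosscaps along a single face ring is treated in \cite[Operation 3.1 and Theorem 3.4]{EZ}. To reach every rotation system we allow an arbitrary set of edges in place of the ring.

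\begin{operation}[Inserting crosscaps along a set of edges]\label{Op}
Let $T\subseteq E(\De)$. Insert a crosscap on each edge of $G$ that is dual to an edge of $T$. Then discard the faces and cap each boundary walk with a disk. Call the resulting embedding $\Psi^T$. Equivalently, give each of these edges a half-twist in the ribbon graph of $\Psi$.
\end{operation}

To trace faces, represent a corner of $G$ by a pair $(z,u)$, where $z$ is a vertex of $G$ and $u$ is a vertex of the triangle dual to $z$. If the edge $zz'$ of $G$ is dual to $uw$, then a facial walk of $\Psi^T$ passes along $zz'$
\begin{equation}\label{trace}
 \text{from $(z,u)$ to $(z',u)$ if $uw\notin T$},\qquad
 \text{from $(z,u)$ to $(z',w)$ if $uw\in T$}.
\end{equation}
Thus the faces of $\Psi$ that are not vertices of $T$ survive. Every other face of $\Psi^T$ determines a closed walk in $T$, obtained by recording the changes in the second coordinate. This walk is homotopic in $\Si$ to the facial walk. We call these the \emph{left-right walks} of $T$. Together they traverse each edge of $T$ twice, and if $T$ is even they never immediately reverse an edge.

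Since $G$ is cubic, a rotation system amounts to a choice of orientation for each triangle of $\De$. Let $T$ be the set of edges across which the chosen orientations disagree. Then the embedding given by the rotation system is $\Psi^T$. We call the sets $T$ arising in this way \emph{orienting}, and write $\gamma(T)$ for the genus of $\Psi^T$. For a general base embedding this is essentially the description by unstable duals in \cite{CM}.

The orientation changes an even number of times around each vertex of $\De$, and reversing one triangle adds its boundary to $T$. These two facts give the following.

\begin{observation}\label{Orienting}
The orienting sets are even and form one homology class; in the sphere they are all the even sets. Each arises from exactly two rotation systems, so $a_g(G)$ is twice the number of orienting sets $T$ with $\gamma(T)=g$. A one-sided cycle is orienting exactly when its complement in $\Si$ is orientable.
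\end{observation}

Let $f$ and $f'$ be the numbers of faces of $\Psi$ and $\Psi^T$. By Euler's formula,
\begin{equation}\label{euler}
 2\gamma(T)=\eps+f-f'.
\end{equation}
The next lemma is the face count behind \cite[Theorem 3.4]{EZ}.

\begin{lemma}\label{Ring}
If $C$ is an orienting one-sided cycle of odd length $\ell$, then $\gamma(C)=(\eps+\ell)/2-1$.
\end{lemma}

\begin{proof}
Cutting along $C$ gives an orientable surface with one boundary component and the same Euler characteristic as $\Si$. So $\eps$ is odd. Each left-right walk goes all the way round $C$, so there are $p\in\{1,2\}$ of them. By \eqref{euler}, $2\gamma(C)=\eps+\ell-p$, and parity forces $p=2$.
\end{proof}

For general $T$ we need a lower bound. Let $A_T$ be the adjacency matrix of $T$, with rows and columns indexed by $V(\De)$. Let $h(T)$ be the dimension of the subspace of $H_1(\Si)$ spanned by the left-right walks of $T$. For the sphere, the next lemma is a form of the classical relation between left-right walks and the Laplacian modulo $2$; see \cite{Sh}.

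\begin{lemma}\label{Rank}
If $T$ is orienting, then $2\gamma(T)\ge\eps+\rank A_T-h(T)$. If $\Si$ is the sphere, then $2\gamma(T)=\rank A_T$.
\end{lemma}

\begin{proof}
For an $\F$-valued function $\varphi$ on the faces of $\Psi^T$, let $\partial\varphi$ be the set of edges of $G$ whose two sides receive different values. Define $\partial x$ in the same way for a function $x$ on the faces of $\Psi$, that is, on $V(\De)$. In both cases the kernel of $\partial$ consists of the constants.

The functions $\varphi$ with $\partial\varphi$ null-homologous in $\Si$ form a space of dimension $f'-h(T)$. So the pairs $(\varphi,x)$ with $\partial\varphi=\partial x$ form a space of dimension $f'-h(T)+1$. The vectors $x$ occurring in these pairs form a space $K$ of dimension $f'-h(T)$.

Take such a pair, and regard $\varphi$ and $x$ as functions on corners. Since $\partial\varphi=\partial x$, the sum $\varphi+x$ has the same value $y(z)$ on all three corners at a vertex $z$. If $zz'$ is dual to $uw$, then \eqref{trace} gives
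\begin{equation}\label{ydiff}
 y(z)+y(z')=\begin{cases}x(u)+x(w)&\text{if }uw\in T,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
Sum \eqref{ydiff} around the face $u$. As $u$ has even degree in $T$, the result is $(A_Tx)(u)=0$. Thus $K\subseteq\ker A_T$, so $f'-h(T)\le f-\rank A_T$. The inequality now follows from \eqref{euler}.

In the sphere $\eps=h(T)=0$. If $x\in\ker A_T$, the right side of \eqref{ydiff} sums to zero around each face, so \eqref{ydiff} has a solution $y$. By \eqref{trace}, $\varphi=x+y$ is constant on each face of $\Psi^T$, and $\partial\varphi=\partial x$. So $K=\ker A_T$ and equality holds.
\end{proof}

This already suffices to disprove Conjecture \ref{Conj}.

\begin{theorem}\label{Planar}
There is a $3$-connected planar cubic graph with $38$ vertices for which $a_0=2$, $a_1=346$ and $a_2\ge2^{16}$. In particular, $a_1^2<a_0a_2$.
\end{theorem}

\begin{proof}
Take three disjoint paths $P_1,P_2,P_3$, each with six vertices. Join their first vertices by a triangle, and likewise their last vertices, and call this graph $H$. Add three \emph{hubs} $v_1,v_2,v_3$, joining $v_i$ to all vertices of $P_i$ and $P_{i+1}$ (subscripts modulo $3$). The result is a triangulation $\De$ of the sphere. It has $38$ faces, and these are its only $3$-cycles. Let $G$ be its dual. By Observation \ref{Orienting} and Lemma \ref{Rank}, $a_g(G)$ is twice the number of even sets $T$ with $\rank A_T=2g$. Hence $a_0=2$.

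A symmetric matrix with zero diagonal and rank $2$ has the form $bc^{\mathsf T}+cb^{\mathsf T}$. So $\rank A_T=2$ exactly when $T$ is complete bipartite or complete tripartite. The even planar graphs of these types are $K_{2,2s}$, $K_{1,1,2s-1}$ and $K_{2,2,2}$, with $s\ge1$. Since all $3$-cycles are faces, neither $K_{1,1,3}$ nor $K_{2,2,2}$ occurs in $\De$. Also, $H$ has no $4$-cycle, and two vertices with four or more common neighbors must both be hubs. This leaves three possibilities for $T$.
\begin{itemize}
\item It is one of the $38$ triangles.
\item It consists of two hubs joined to a nonempty even subset of their six common neighbors. There are $3\cdot31=93$ such sets.
\item It is a $4$-cycle through exactly one hub. For each hub, $H$ has $14$ paths of length $2$ with both ends adjacent to the hub. Twelve lie in the $12$-cycle formed by its neighbors, and one lies in each triangle of $H$. So there are $42$ such sets.
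\end{itemize}
Thus $a_1=2(38+93+42)=346$.

Finally, choose a subset of odd size from each $P_i$, and join each chosen vertex to its two hubs. The resulting graph is even. It is bipartite, and the rows of its biadjacency matrix are copies of $110$, $011$ and $101$, so its adjacency matrix has rank $4$. There are $32^3$ choices, so $a_2\ge2^{16}$. We conclude that $a_0a_2\ge131072>119716=a_1^2$.
\end{proof}

\section{Reduction to rings}\label{Redn}

Lemma \ref{Ring} gives many embeddings of low genus when there are many short orienting cycles. In this section we prove a converse. The idea is that an orienting set of low genus consists of a short one-sided cycle together with a bounded amount of further information. The rank estimate in Claim \ref{Crank} uses a triangular submatrix, a device familiar from zero forcing \cite{AIM}.

\begin{proposition}\label{Count}
For all integers $d\ge7$ and $J\ge1$ there are constants $L$ and $c$ with the following property. Let $\De$ be a triangulation with $N$ vertices, all of degree between $7$ and $d$, in which every cycle of length less than $L$ is contractible. Suppose that the shortest one-sided cycles of $\De$ have odd length $\rho$, and that one of them is orienting. Then the dual graph $G$ has genus $\gamma=(\eps+\rho)/2-1$, and
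\[
 a_{\gamma+j}(G)\le N^{c}\,r(\rho+2j+1)\qquad\text{for }0\le j\le J.
\]
\end{proposition}

\begin{proof}
We assume $L\ge7$, and specify $L$ at the end. By Lemma \ref{Ring}, $G$ has an embedding of genus $\gamma$. Let $T$ be an orienting set with $\gamma(T)=\gamma+j$, where $j\le J$. For now $j$ may be negative.

By Observations \ref{Walks} and \ref{Orienting}, $T$ contains a one-sided cycle. Let $C=(p_0p_1\dots p_{\ell-1})$ be a shortest one-sided cycle in $T$, with a labelling that depends only on $C$. Then $\ell\ge\rho\ge7$. The words \emph{neighbor} and \emph{degree} refer to $T$ unless we mention $\De$.

\begin{claim}\label{Cgeo}
If a walk $Q$ in $T$ joins two vertices of $C$, then one of the two arcs of $C$ between them has length at most $|Q|$. In particular, $C$ has no chord in $T$, and the neighbors on $C$ of any vertex off $C$ lie in an arc of length at most $2$.
\end{claim}

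\begin{claimproof}
The two arcs form two closed walks with $Q$, and one of these is one-sided. By Observation \ref{Walks} it has length at least $\ell$. So the other arc has length at most $|Q|$.
\end{claimproof}

Call an index $i$ \emph{bent} if $p_{i-1}p_{i+1}$ is an edge of $\De$, with subscripts taken modulo $\ell$. In that case $p_{i-1}p_ip_{i+1}$ is a face, by Lemma \ref{Short}. We can choose at least a third of the bent indices so that no two are consecutive. Bypassing the corresponding vertices $p_i$ leaves a one-sided cycle of $\De$. Hence there are at most $3(\ell-\rho)$ bent indices.

Let $X$ be the set of vertices off $C$ that are adjacent in $\De$ to $p_0$, to $p_1$, or to $p_{i-1}$ for some bent $i$. Then
\begin{equation}\label{Xsize}
 |X|\le d\,(2+3(\ell-\rho)).
\end{equation}
A vertex of $T$ is \emph{ordinary} if it lies neither on $C$ nor in $X$. The neighbors on $C$ of an ordinary vertex lie among at most three consecutive vertices of the path $p_2\dots p_{\ell-1}$. If an ordinary vertex $y$ has neighbors $p_{i-1}$ and $p_{i+1}$, then $i$ is not bent. So Lemma \ref{Short}, applied to the $4$-cycle $(y\,p_{i-1}p_ip_{i+1})$, shows that
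\begin{equation}\label{diamond}
 yp_{i-1}p_i\text{ and }yp_ip_{i+1}\text{ are faces of }\De.
\end{equation}

We distinguish three kinds of object.
\begin{itemize}
\item An \emph{ear} is an ordinary vertex with exactly two neighbors on $C$, these being consecutive.
\item A \emph{detour} is an ordinary vertex of degree $2$ whose neighbors are $p_{i-1}$ and $p_{i+1}$ for some $i$.
\item A \emph{link} is an edge of $T$ whose ends are ordinary vertices, neither of which is an ear.
\end{itemize}

\begin{claim}\label{Clink}
For each link there are a labelling $x,y$ of its ends and an index $i$, $1\le i\le\ell-1$, such that all neighbors of $x$ on $C$ have index at most $i$, and all neighbors of $y$ on $C$ have index at least $i$.
\end{claim}

\begin{claimproof}
For each end, take the smallest interval containing the indices of its neighbors on $C$. It is empty, a single point, or of the form $[t-1,t+1]$. If the claim fails, then one end, say $y$, has interval $[t-1,t+1]$, and the interval of the other end $x$ meets $(t-1,t+1)$. Either $t$ is an endpoint of the interval of $x$, so that $xp_t\in T$, or the two intervals are equal, so that $xp_t\in E(\De)$ by \eqref{diamond}. In both cases $xyp_t$ is a $3$-cycle of $\De$, hence a face. But by \eqref{diamond} the edge $yp_t$ already lies on two other faces.
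\end{claimproof}

Choose a maximal family of ears and links in which any two members are at distance at least $3$ in $\De$. Let $s$ be its size.

\begin{claim}\label{Crank}
$\rank A_T\ge\ell-2+s$.
\end{claim}

\begin{claimproof}
We list pairs (row, column) in stages $i=1,2,\dots,\ell-1$. At stage $i$, first list $(x,y)$ for every chosen link to which Claim \ref{Clink} assigns the index $i$. Next, if $i\le\ell-2$, do the following. If a chosen ear $x$ has neighbors $p_i$ and $p_{i+1}$, list $(x,p_{i+1})$ and then $(p_i,x)$. Otherwise list $(p_i,p_{i+1})$. There is at most one such ear at each stage, and the list has $\ell-2+s$ pairs.

The two vertices of each pair are adjacent in $T$. We check that no column vertex is adjacent to the row vertex of an earlier pair. The rows preceding the pair with column $p_{i+1}$ are $p_1,\dots,p_{i-1}$, ends $x$ of links from stages up to $i$, and ears from stages before $i$. None of these is adjacent to $p_{i+1}$. A column vertex off $C$ listed at stage $i$ has no neighbor among $p_1,\dots,p_{i-1}$, which are the only earlier rows on $C$. It is also not adjacent to itself, or to any vertex of another chosen ear or link.

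So the listed rows and columns give a triangular submatrix of $A_T$ with ones on its diagonal.
\end{claimproof}

Let $U$ be the set of edges of $T$ that are not in $C$ and not incident with a detour.

\begin{claim}\label{CU}
$|U|\le c_0(1+\ell-\rho+s)$, where $c_0$ depends only on $d$.
\end{claim}

\begin{claimproof}
By maximality of the chosen family, there are $O(d^3s)$ ears and links in all. Each edge of $U$ has an end $x$ off $C$, by Claim \ref{Cgeo}. Suppose $x$ is ordinary and is not an ear. Its degree is positive and even, it has at most three neighbors on $C$, and it is not a detour. So it has a neighbor off $C$. Thus $x$ is an end of a link, or has a neighbor that is an ear or lies in $X$. In every case $x$ is within distance $1$ of an ear, a link or a vertex of $X$. Now use \eqref{Xsize} and the degree bound.
\end{claimproof}

\begin{claim}\label{Ch}
$h(T)\le1+4|U|/L$.
\end{claim}

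\begin{claimproof}
Cut each left-right walk into \emph{segments} at its visits to $C$. A walk that misses $C$ counts as one closed segment. Call a segment \emph{long} if its length is at least $L/2$. A segment that uses an edge of $C$, or passes through a detour, has length at most $2$. So long segments use only edges of $U$, and there are at most $4|U|/L$ of them.

A closed segment that is not long is null-homologous. By Claim \ref{Cgeo}, any other segment that is not long forms, with an arc of $C$, a closed walk of length less than $L$. It is therefore homologous to that arc. Hence the class of a left-right walk with no long segment is a multiple of the class of $C$.
\end{claimproof}

\begin{claim}\label{Cdet}
The pair $(C,U)$ determines $T$.
\end{claim}

\begin{claimproof}
For each $i$, at most one vertex $y$ of $\De$ satisfies \eqref{diamond}, since two would give $p_i$ degree $4$ in $\De$. So it suffices to determine the set $I$ of indices at which $T$ has a detour. Both $T$ and $C$ are even. Therefore the set of vertices of odd degree in $U$ is $\sum_{i\in I}(p_{i-1}+p_{i+1})$, computed over $\F$. Now $I\subseteq\{3,\dots,\ell-2\}$, and the vectors $p_{i-1}+p_{i+1}$ for $i$ in this range are linearly independent.
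\end{claimproof}

We have $2\gamma(T)=\eps+\rho-2+2j$. Lemma \ref{Rank} and Claims \ref{Crank} and \ref{Ch} therefore give
\[
 \ell-\rho+s\le 2j+1+4|U|/L.
\]
Choose $L>16c_0(J+1)$. By Claim \ref{CU}, $|U|\le c_0(2J+2)+|U|/2$, so
\[
 |U|\le4c_0(J+1).
\]
It follows that $4|U|/L<1$. Since $\ell$ and $s$ are integers, we obtain
\[
 \ell\le\rho+2j+1.
\]
As $\ell\ge\rho$, this forces $j\ge0$, so $G$ has genus $\gamma$. Moreover, there are at most $r(\rho+2j+1)$ choices for $C$ and at most $(dN)^{4c_0(J+1)}$ choices for $U$. Claim \ref{Cdet} and Observation \ref{Orienting} complete the proof.
\end{proof}

\section{Main theorem}\label{MainSec}

It remains to construct triangulations of large minimum degree whose short one-sided cycles we can count. We first draw a graph in the projective plane that has the desired cycles. We then fill its faces with orientable surfaces, which raise the degrees without creating shortcuts.

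\begin{lemma}\label{Fill}
For $k\ge7$ and $M\ge3$ there is a triangulation $F_M$ of an orientable surface whose boundary is a single chordless cycle $Z$ of length $M$, with the following properties.
\begin{itemize}
\item[\rm(i)] Each vertex off $Z$ has degree between $k$ and $6k$. Each vertex of $Z$ has between $k$ and $3k+1$ neighbors off $Z$.
\item[\rm(ii)] A path that joins two vertices of $Z$ and uses no edge of $Z$ has length at least twice the distance between its ends along $Z$.
\item[\rm(iii)] Every closed walk of length less than $M$ is contractible.
\end{itemize}
\end{lemma}

\begin{proof}
Free groups are residually finite, so there are connected $2k$-regular Cayley graphs of arbitrarily large girth. A connected vertex-transitive simple graph has edge-connectivity equal to its degree \cite{Ma}. Deleting one edge if necessary, we get a $4$-edge-connected graph $Y$ of even cycle rank, with all degrees $2k-1$ or $2k$. Every $4$-edge-connected graph of even cycle rank has an orientable embedding with exactly one face \cite{Ju,Xu}. Fix such an embedding of $Y$.

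We take the girth of $Y$ to exceed $M(6k)^M$. We also take it so large that the integer $D$ defined by $k^DM\le2|E(Y)|<k^{D+1}M$ satisfies $D>M$ and $3^D\ge k$.

In the face of $Y$ draw concentric cycles $R_0=Z,R_1,\dots,R_{D-1}$, with $Z$ innermost, and let $R_D$ be the facial walk. Delete the inside of $Z$. Triangulate the annulus between $R_i$ and $R_{i+1}$ by joining each vertex $p$ of $R_i$ to all vertices of a subpath of $R_{i+1}$, called the \emph{run} of $p$. Consecutive runs share one end, and each run has between $k$ and $3k$ edges.

These rules allow $|R_{i+1}|$ to be any integer from $k|R_i|$ to $3k|R_i|$. By induction they allow $|R_D|$ to be any integer from $k^DM$ to $(3k)^DM$, and in particular to be $2|E(Y)|$. The girth of $Y$ ensures that no run repeats a vertex, so the resulting graph $F_M$ is simple. Each vertex of $R_{i+1}$, or each corner of $Y$ if $i+1=D$, has one or two neighbors on $R_i$. Property (i) follows.

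For $i<D-1$, map the run of each vertex $p$ of $R_i$ linearly onto the segment between the midpoints of the two edges of $R_i$ at $p$. Composing these maps gives a deformation retraction onto $Z$ of the annulus between $R_0$ and $R_{D-1}$. Under it, each edge not in $Z$ has an image of length at most $1/2$. This proves (ii) for paths that avoid $Y$. A path with ends on $Z$ that meets $Y$ has length at least $2D>2M$, so (ii) holds for it too.

The retraction also proves (iii) for closed walks that avoid $Y$. A closed walk of length less than $M$ that meets $Y$ stays within the last $M$ of the $R_i$. Push it outwards one level at a time, replacing each vertex on its innermost level by a fixed vertex of that vertex's run. Each step is a homotopy and multiplies the length by at most $6k$. We end with a closed walk in $Y$ that is shorter than the girth of $Y$, and hence contractible.
\end{proof}

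\begin{theorem}\label{Structure}
Let $k\ge7$, $J\ge1$ and $L\ge k$ be integers, and put $d=6(J+1)(3k+2)$. For every odd $m\ge3$ and all integers $0\le t_0,\dots,t_J<m$, there is a triangulation $\De$ with $N=O(m^2)$ vertices such that the following hold.
\begin{itemize}
\item[\rm(i)] All degrees are between $k$ and $d$, and every cycle of length less than $L$ is contractible.
\item[\rm(ii)] The shortest one-sided cycles have odd length $\rho$. For $0\le j\le J$ there are at least $2^{t_j}$ orienting one-sided cycles of length $\rho+2j$.
\item[\rm(iii)] For $0\le j\le J$ we have $r(\rho+2j+1)\le N^{O(1)}\max_{i\le j}2^{t_i}$.
\end{itemize}
The implied constants depend only on $k$, $J$ and $L$.
\end{theorem}

\begin{proof}
\setcounter{claim}{0}
Draw $J+1$ lines through a point $v$ of the projective plane, numbered $0$ to $J$. Make each line into an $m$-cycle through $v$. On line $j$, replace $t_j$ of the edges by pairs of parallel edges, each pair bounding a face. Call the result \emph{channel} $j$, and let $W$ be the union of the channels.

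The remaining faces of $W$ are $J+1$ open disks, each with a boundary walk of length $2m$. In each of them draw $2m$ concentric $2m$-cycles. Join corresponding vertices of consecutive cycles by \emph{radial} edges, and join the outermost cycle to the boundary walk in the same way. Divide the inside of the innermost cycle into triangles and quadrilaterals by parallel chords. Every face is now bounded by a cycle with at most four edges, and every vertex has degree at most $6(J+1)$.

Fix an odd integer $\lambda\ge L+2J$. Subdivide every edge into a path of length $\lambda$, except that one undoubled edge of channel $j$ becomes a path of length $\lambda-2J+2j$, for each $j$. Call the subdivided graph $\Ga$. It has girth at least $2L$, and its faces have lengths between $2L$ and $4\lambda$. Put $\rho=m\lambda-2J$, which is odd. Channel $j$ contains exactly $2^{t_j}$ one-sided cycles, all of length $\rho+2j$. We call these \emph{channel cycles}.

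Obtain $\De$ by replacing each face of $\Ga$, of length $M$ say, by a copy of $F_M$. Only boundedly many values of $M$ occur, so $N=O(m^2)$. The degree bounds follow from Lemma \ref{Fill}(i). The complement of a channel cycle in the projective plane is a disk, and each $F_M$ is orientable. So every channel cycle is an orienting one-sided cycle of $\De$.

\begin{claim}\label{Cskel}
Every one-sided cycle of $\Ga$ is a channel cycle or has length at least $\rho+2\lambda$.
\end{claim}

\begin{claimproof}
The channels meet only at $v$, so a one-sided cycle in $W$ is a channel cycle. Hence every one-sided closed walk in $W$ has length at least $\rho$. Any other one-sided cycle of $\Ga$ meets $W$, because the faces of $W$ are disks, and so uses at least two subdivided radial edges. If it reaches an innermost cycle, then its length is at least $4m\lambda$. Otherwise, radial projection turns it into a one-sided closed walk in $W$ and shortens it by at least $2\lambda$.
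\end{claimproof}

Let $C$ be a cycle of $\De$ that is not contained in a single copy of some $F_M$. An \emph{excursion} of $C$ is a subpath that has its ends on $\Ga$ and is otherwise disjoint from $\Ga$. Each excursion lies in one copy of some $F_M$. Replace it by a shortest path with the same ends on the boundary of that copy. This gives a closed walk $C^*$ in $\Ga$. If $C$ has $q$ edges outside $\Ga$, then by Lemma \ref{Fill}(ii) the replacement paths have total length at most $q/2$. Thus
\begin{equation}\label{star}
 |C^*|\le|C|-q/2.
\end{equation}

\begin{claim}\label{Csys}
Every cycle $C$ of $\De$ with $|C|<L$ is contractible.
\end{claim}

\begin{claimproof}
If $C$ lies in one copy of some $F_M$, apply Lemma \ref{Fill}(iii). Otherwise, each excursion and its replacement form a closed walk of length less than $2L\le M$. So $C$ is homotopic to $C^*$, again by Lemma \ref{Fill}(iii). The walk $C^*$ is shorter than the girth of $\Ga$, and is therefore contractible.
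\end{claimproof}

This proves (i). Now let $C$ be a one-sided cycle of $\De$ with $|C|\le\rho+2j+1$, where $0\le j\le J$. Since each $F_M$ is orientable, $C^*$ is defined and is one-sided. By Observation \ref{Walks}, $C^*$ contains a one-sided cycle $C'$. Because $2\lambda>2J+1$, Claim \ref{Cskel} shows that $C'$ is a channel cycle. By \eqref{star},
\[
 \rho\le|C'|\le|C^*|\le|C|-q/2\le\rho+2j+1-q/2.
\]
In particular $|C|\ge\rho$, which completes the proof of (ii).

The same inequalities show that $C'$ lies in a channel $i\le j$, that $q\le2(2J+1)$, and that $C^*$ has at most $2J+1$ edges outside $C'$. An edge in exactly one of $C$ and $C'$ lies in an excursion, or in a replacement path, or in $C^*$ but not $C'$. So there are at most $q+q/2+(2J+1)\le4(2J+1)$ such edges. There are $\sum_{i\le j}2^{t_i}$ choices for $C'$, and for each of them at most $(dN)^{4(2J+1)}$ choices for $C$. This proves (iii).
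\end{proof}

We can now assemble the proof of the theorem announced in Section \ref{Intro}.

\begin{mainagain}
\MainText
\end{mainagain}

\begin{proof}
We may assume that $k\ge7$. Put $d=6(J+1)(3k+2)$, and take $L\ge k$ at least as large as Proposition \ref{Count} requires for $d$ and $J$. Let $t_j=\lfloor w_j(m-1)\rfloor$, so that $t_0\le\dots\le t_J$. Let $\De$ be given by Theorem \ref{Structure}, and let $G$ be its dual.

Then $G$ is cubic, has $O(m^2)$ vertices, and is cyclically-$k$-edge-connected by Lemma \ref{Short}. By Proposition \ref{Count} its genus is $\gamma=(\eps+\rho)/2-1$. By Lemma \ref{Ring}, each orienting one-sided cycle of length $\rho+2j$ gives two rotation systems of genus $\gamma+j$. Combining this with Proposition \ref{Count} and Theorem \ref{Structure}, we obtain
\[
 2^{t_j+1}\le a_{\gamma+j}(G)\le m^{O(1)}\,2^{t_j}\qquad\text{for }0\le j\le J.
\]
Taking logarithms gives the result.
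\end{proof}

Two questions are beyond this method. The exponents $w_j$ in Theorem \ref{Main} are nondecreasing, so our examples do not show that a genus distribution can fail to be unimodal. Also, the graphs in that theorem have large genus, and the planar graph of Theorem \ref{Planar} has nontrivial $4$-edge-cuts. We do not know whether log-concavity can fail for a planar cubic graph that is cyclically-$5$-edge-connected. In the sphere the empty set is orienting, so embeddings of low genus are not forced to follow a long ring.

\begin{thebibliography}{99}

\bibitem{AIM} AIM Minimum Rank -- Special Graphs Work Group, Zero forcing sets and the minimum rank of graphs, \emph{Linear Algebra Appl.} \textbf{428} (2008), 1628--1648.

\bibitem{CDM} M. Carr, V. Dhaliwal and B. Mohar, Genus polynomials of cubic graphs with non-real roots, \emph{Ann. Comb.}

\bibitem{CM} M. Carr and B. Mohar, $2$-cell embeddings of cubic graphs I. The unstable dual, arXiv:2606.06768.

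\bibitem{EZ} M. N. Ellingham and X. Zha, Orientable embeddings and orientable cycle double covers of projective-planar graphs, \emph{European J. Combin.} \textbf{32} (2011), 495--509. Numbering refers to the preprint of November 2009.

\bibitem{FHRR} J. R. Fiedler, J. P. Huneke, R. B. Richter and N. Robertson, Computing the orientable genus of projective graphs, \emph{J. Graph Theory} \textbf{20} (1995), 297--308.

\bibitem{FGS} M. L. Furst, J. L. Gross and R. Statman, Genus distributions for two classes of graphs, \emph{J. Combin. Theory Ser. B} \textbf{46} (1989), 22--36.

\bibitem{GF} J. L. Gross and M. L. Furst, Hierarchy for imbedding-distribution invariants of a graph, \emph{J. Graph Theory} \textbf{11} (1987), 205--220.

\bibitem{GRT} J. L. Gross, D. P. Robbins and T. W. Tucker, Genus distributions for bouquets of circles, \emph{J. Combin. Theory Ser. B} \textbf{47} (1989), 292--306.

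\bibitem{Ju} M. Jungerman, A characterization of upper-embeddable graphs, \emph{Trans. Amer. Math. Soc.} \textbf{241} (1978), 401--406.

\bibitem{Ma} W. Mader, Minimale $n$-fach kantenzusammenh\"angende Graphen, \emph{Math. Ann.} \textbf{191} (1971), 21--28.

\bibitem{Mo} B. Mohar, Strong log-convexity of genus sequences, arXiv:2405.10854.

\bibitem{MS} B. Mohar and A. Schrijver, Blocking nonorientability of a surface, \emph{J. Combin. Theory Ser. B} \textbf{87} (2003), 2--16.

\bibitem{Sh} H. Shank, The theory of left-right paths, in \emph{Combinatorial Mathematics III}, Lecture Notes in Math. \textbf{452}, Springer, 1975, 42--54.

\bibitem{Ul} A. Ulrigg, On the genus polynomial of cubic graphs, arXiv:2607.25410.

\bibitem{Xu} N. H. Xuong, Upper-embeddable graphs and related topics, \emph{J. Combin. Theory Ser. B} \textbf{26} (1979), 226--232.

\end{thebibliography}

\end{document}
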